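\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact power law of the Fermi-liquid scale in self-consistent
bubble-chain theories at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong-coupling asymptotics of the self-consistent
bubble-chain approximation for the half-filled Anderson model and the
$d=\infty$ Hubbard model at zero temperature. No low-frequency ansatz is
made. The solution is a Fermi liquid at every interaction $U$, and we prove
that its quasiparticle weight lies between two constant multiples of
$(U/\Gamma)^{1-1/\alpha}$. Here $\Gamma$ is the bare width and $\alpha$ solves
an explicit transcendental equation, which gives $1/\alpha-1\approx5.28$.
Between the Fermi-liquid scale and $U$ the self-energy is of order
$U^{1-\alpha}\omega^\alpha$. The same laws, with other values of $\alpha$,
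hold for the electron-hole ladder and for every solution with a nonnegative
spectral function of Suhl's and of the fluctuation-exchange approximation.
This excludes both the Kondo exponential and the scale $\exp(-cU^2)$
predicted by Hamann. The proof rests on an exact sum rule with positive
kernels.
\end{abstract}

\maketitle

\noindent PACS Numbers: 71.27.+a, 71.28.+d

\bigskip

The single-impurity Anderson model (SIAM) and the Hubbard model in $d=\infty$
are the standard tests for theories of strongly correlated electrons. At half
filling the impurity remains a Fermi liquid with an exponentially small Kondo
scale \cite{tw83}, whereas the paramagnetic lattice undergoes a Mott
transition \cite{gkkr96}. Self-consistent sums of bubble and ladder diagrams
\cite{su67,bs89,mm91}, among them the $GW$ and fluctuation-exchange (FLEX)
approximations, apply to both models. They contain a denominator $1-U\chi$,
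where $\chi$ is the renormalized electron-hole bubble. Their predictions at
large $U$ depend on how $\delta=1-U\chi(0)$ approaches zero.

Hamann \cite{ha69} replaced the two-particle function by its low-frequency
pole and obtained a scale $\exp[-\frac13(U/\pi\Gamma)^2]$ for Suhl's
renormalized RPA. This Gaussian law has since been attributed to FLEX-type
theories in the electron-hole channels \cite{ja07}. Jani\v{s} \cite{ja95}
carried the expansion one order further for the bubble chain and met a
spurious critical interaction. He concluded that Fermi-liquid theory holds
only in a shrinking interval $|\omega|<\Theta$, and argued that
non-Fermi-liquid contributions from outside it keep the solution away from the
pole. He left open what the true asymptotics is, and whether it is of the
Kondo type.

Later numerical work did not support the Gaussian law. Rentrop, Meden and
Jakobs \cite{rmj16} could confirm it neither for FLEX nor for Hamann's own
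equations, and left the discrepancy unexplained. Spataru \cite{sp10}, whose
work is the closest to ours, fitted the $GW$ Kondo scale of the SIAM by
$U^{-5.1}$ for the bubble chain and by $U^{-3.2}$ for the ladder. He also gave
heuristic arguments that relate these powers to a fitted exponent of the line
shape, and the quasiparticle weight to $\delta$. To our knowledge neither the
power law nor the values of the exponents have been derived from the
equations.

In this paper we derive both, with matching upper and lower bounds, for the
impurity and for the lattice. The exponent turns out to be that of the
scale-invariant solution of the Yukawa--Sachdev-Ye-Kitaev (SYK) model, found
with a power-law ansatz in refs.~\cite{es19,wa20}. That hopping cuts off an
SYK regime and restores a Fermi liquid is also a familiar idea
\cite{pg99,sjb17}. The new ingredient is a sum rule which forces the actual
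solution to follow the power law, uniformly in the coupling.

We work at zero temperature in the spin- and electron-hole-symmetric state and
write $G(i\omega)=-ig(\omega)$ and $\Sigma(i\omega)=-is(\omega)$, with odd $g$
and $s$. The approximations in question read
\begin{subequations}\label{sc}
\begin{align}
\chi(\nu)&=\int\frac{d\omega}{2\pi}\,g(\omega)g(\omega+\nu),\label{sca}\\
s(\omega)&=\int\frac{d\nu}{2\pi}\,W(\nu)g(\omega+\nu),\qquad
W=Uf(U\chi),\label{scb}\\
g(\omega)&=g_0\big(\omega+s(\omega)\big),\qquad
g_0(z)=\int d\epsilon\,\frac{z\,\rho_0(\epsilon)}{z^2+\epsilon^2}.\label{scc}
\end{align}
\end{subequations}
The function $f$ specifies the diagrams. We assume that
\begin{equation}\label{fclass}
f(x)=\sum_{n\ge1}f_nx^n,\quad f_n\ge0,\qquad
f(x)-\frac{\kappa}{1-x}\ \text{ is bounded on }[0,1)
\end{equation}
for some $\kappa>0$. Table~\ref{tab} lists the usual choices.

For the even bare density of states (DOS) $\rho_0$ we assume that
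$g_0(0^+)=1/\Gamma$ is finite, and that $g_0(z)$ and $h_0(z):=1/g_0(z)-z$ are
nonincreasing for $z>0$. Then $0\le h_0\le\Gamma$, and $g_0$, being analytic,
decreases strictly. The wide-band SIAM has $h_0=\Gamma$, and the Bethe lattice
has $h_0=\Gamma^2g_0$. For the hypercubic lattice with unit variance,
$g_0(z)=\int_0^\infty e^{-zx-x^2/2}dx$. Here $h_0$ is the mean of $x$ in this
weight, and $dh_0/dz$ is minus its variance. All three models are thus
covered.

By a solution we mean a function
\begin{equation}\label{spec}
g(\omega)=\int\rho(d\epsilon)\,\frac{\omega}{\omega^2+\epsilon^2},
\end{equation}
with $\rho$ an even probability measure, such that $U\chi(\nu)<1$ for
$\nu\ne0$ and eqs.~(\ref{sc}) hold with absolutely convergent integrals. A
critical solution, $\delta=0$, is not excluded by this definition. We put
$Z^{-1}=1+\lim_{\omega\to0}s(\omega)/\omega$ and $u=U/\Gamma$, and we define
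$\alpha\in(0,\frac12)$ and $\beta$ by
\begin{equation}\label{alpha}
\frac{\alpha\,(1+\sec\pi\alpha)}{1-2\alpha}=\kappa,\qquad\beta=1-2\alpha .
\end{equation}
The left-hand side has a positive derivative and runs from $0$ to $\infty$, so
the root is unique. Throughout, $C$ and $c$ are positive constants that depend
only on $f$, and $A\asymp B$ means $cB\le A\le CB$. We prove the following
three statements.

(i) \emph{For every $U>0$, any solution has $\delta>0$ and $Z>0$, and has the
Fermi-liquid long-time behavior (\ref{fl}) below.}

(ii) \emph{There is at most one solution. It exists for every $U>0$ if $f$ is
a finite positive combination of functions $x/(1-bx)$ with $|b|\le1$.}

(iii) \emph{For all $u\ge1$, any solution obeys}
\begin{equation}\label{main}
Z\asymp u^{\,1-1/\alpha},\qquad \delta\asymp u^{\,2-1/\alpha},
\end{equation}
\emph{and, uniformly in $\omega>0$,}
\begin{equation}\label{profile}
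g(\omega)\asymp\frac1{\Gamma+U^{1-\alpha}\omega^\alpha+\omega},\qquad
1-U\chi(\omega)\asymp\min\big\{1,\ \delta+(\omega/U)^\beta\big\}.
\end{equation}

The main result is (iii). The first two statements follow from elementary
bounds and standard arguments, and we begin with them.

\begin{table}
\caption{\label{tab}Approximations of the form (\ref{fclass}) and the roots of
(\ref{alpha}). The first row is the normalization printed in eq.~(1) of
ref.~\cite{ja95}. The second reproduces second-order perturbation theory. The
existence statement in (ii) covers the first four rows.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $f(x)$ & $\kappa$ & $\alpha$ & $1/\alpha-1$\\ \hline
bubble chain with prefactor $\frac12$ & $\frac12x/(1-x^2)$ & $1/4$ & 0.098 & 9.20\\
bubble chain ($GW$) & $x/(1-x^2)$ & $1/2$ & 0.159 & 5.28\\
ladder (spin-flip $GW$) & $x/(1-x)$ & $1$ & 0.231 & 3.34\\
three spin channels (Suhl, Hamann) & $\frac32x/(1-x)$ & $3/2$ & 0.272 & 2.68\\
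the same, corrected at order $U^2$ & $\frac32x/(1-x)-\frac12x$ & $3/2$ & 0.272 & 2.68\\
FLEX & $3x/(1-x^2)-2x$ & $3/2$ & 0.272 & 2.68
\end{tabular}
\end{ruledtabular}
\end{table}

We set $U=1$ and $P=1-\chi$. A hat denotes a function of imaginary time:
$g(\omega)=2\int_0^\infty\hat g\sin\omega\tau\,d\tau$ and
$\chi(\nu)=2\int_0^\infty\hat\chi\cos\nu\tau\,d\tau$, and likewise for $s$ and
$W$. Equations (\ref{sca}) and (\ref{scb}) become
\begin{equation}\label{time}
\hat\chi=\hat g^2,\qquad\hat s=\hat W\hat g .
\end{equation}
By (\ref{scc}) we have $g\le1/\Gamma$. Hence $\rho$ has no atom at the origin,
and $\hat g(\tau)=\int_{\epsilon>0}e^{-\epsilon\tau}\rho(d\epsilon)$. Let
$\mu$, of mass $1/4$, be the convolution square of $\rho$ restricted to
$\epsilon>0$. Then
\begin{equation}\label{chispec}
\chi(\nu)=\int\mu(d\epsilon)\frac{2\epsilon}{\nu^2+\epsilon^2}\le\frac1{4|\nu|}.
\end{equation}
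We regard functions of a positive frequency also as functions of its logarithm
$y$, and a prime on such a function means $d/dy$. Differentiating the kernels
in (\ref{spec}) and (\ref{chispec}) gives
\begin{equation}\label{deriv}
|g'|,\,|g''|\le g,\qquad0\le P'\le2(P-\delta),\qquad|P''|\le2P'.
\end{equation}
In particular $g/\omega$ is nonincreasing, so that
$\omega g(\omega)^2/3\le\int_0^\infty g^2d\omega=\pi\chi(0)\le\pi$. The
inequality $e^{-x}\le1/(1+x^2)$ gives $\hat g(\tau)\le g(1/\tau)/2\tau$.
Therefore
\begin{equation}\label{gP}
g\le\min\Big\{\frac1\Gamma,\frac C{\sqrt\omega},\frac1\omega\Big\},\qquad
P(\nu)-\delta=2\int_0^\infty(1-\cos\nu\tau)\,\hat g^2d\tau\le\frac{|\nu|}{\Gamma^2}.
\end{equation}
If $\delta$ were zero, $W$ would grow at least as $1/|\nu|$ at the origin and
(\ref{scb}) would diverge. Thus $\delta>0$.

It follows that $\hat W=\sum_nf_n\hat\chi^{*n}$ is bounded, integrable and
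nonnegative. It is also nonincreasing in $|\tau|$, since convolution preserves
this property of even functions. Then $\hat s$ is nonincreasing, whence
$s\le4\hat s(0^+)/\omega$. Moreover,
\begin{equation}\label{sfold}
s(\omega)=\int_0^\infty\frac{dx}{2\pi}\,[W(x-\omega)-W(x+\omega)]\,g(x).
\end{equation}
The bracket is nonnegative because $W$ is even and decreases with $|\nu|$. Its
integral is $\int_{-\omega}^\omega Wd\nu\le C\omega/\delta$. We obtain
\begin{equation}\label{sbound}
0\le s\le\min\Big\{\frac{C\omega}{\Gamma\delta},\frac{2\hat W(0)}\omega\Big\},
\qquad\frac1g=\omega+s+h,
\end{equation}
where $h=h_0(\omega+s)\in[0,\Gamma]$.

Next we show that, uniformly in $\Gamma$,
\begin{equation}\label{w0}
\hat W(0)=\int\frac{d\nu}{2\pi}\,W(\nu)\le C .
\end{equation}
Split $W=W_1+W_2$ with $W_2=\min\{W,f(\frac12)\}$. Convexity gives
$W_2\le2f(\frac12)\chi$, so $W_2$ contributes at most $f(\frac12)/2$. If
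$w_1=\int W_1d\nu/2\pi$ is not zero, $W_1$ is supported in $|\nu|\le\nu_1$,
where $\chi(\nu_1)=\frac12$. By (\ref{sfold}) the contribution of $W_2$ to $s$
is nonnegative. For $\omega\ge2\nu_1$ and $|\nu|\le\nu_1$ we have
$g(\omega+\nu)\ge g(\omega)/2$, and so $1\ge gs\ge w_1g^2/2$. On the other
hand, $2\omega/(\omega^2+\epsilon^2)\ge1/\omega$ for $\omega\ge\epsilon$, and
$2\epsilon/(\nu^2+\epsilon^2)\le4/(\epsilon+2\nu)$. Hence
\[
\frac18=\frac{\chi(\nu_1)}4\le\int\frac{\mu(d\epsilon)}{\epsilon+2\nu_1}
\le\int_{2\nu_1}^\infty g^2d\omega
\le\int_0^\infty\min\Big\{\frac2{w_1},\frac1{\omega^2}\Big\}d\omega
=\sqrt{\frac8{w_1}} .
\]
Thus $w_1\le512$, which proves (\ref{w0}).

We can now complete (i). Since $\hat s\ge0$,
\begin{equation}\label{Zsup}
Z^{-1}-1=2\int_0^\infty\tau\hat s\,d\tau
=\sup_{\omega>0}\frac{s(\omega)}\omega\le\frac C{\Gamma\delta},
\end{equation}
and $g(0^+)=1/\Gamma$. Karamata's theorems \cite{bgt87} give
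$\rho([0,\epsilon])\sim\epsilon/\pi\Gamma$ and $\hat g\sim1/\pi\Gamma\tau$.
Consequently $W(0)-W(\nu)\sim f'(1-\delta)|\nu|/\pi\Gamma^2$. For an
integrable nonincreasing $\hat W\ge0$, a cusp $W(0)-W(\nu)\sim\pi A|\nu|$
implies $\hat W\sim A/\tau^2$, by Pitman's theorem and the monotone density
theorem \cite{bgt87}. With $U$ restored,
\begin{equation}\label{fl}
\hat g(\tau)\sim\frac1{\pi\Gamma\tau},\qquad
\hat s(\tau)\sim\frac{U^2f'(1-\delta)}{(\pi\Gamma\tau)^3},\qquad\tau\to\infty .
\end{equation}
These are the imaginary-time forms of an unrenormalized DOS at the Fermi
energy and of a damping quadratic in frequency.

To prove uniqueness, let $\Delta$ denote the difference between two solutions.
By (\ref{time}),
$\Delta\hat g\,\Delta\hat s=\hat W_{\rm av}(\Delta\hat g)^2
+\frac12\Delta\hat W\Delta\hat\chi$, where $\hat W_{\rm av}\ge0$ is the mean
of the two interactions. Since $f$ increases, Parseval's identity yields
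$\int\Delta g\,\Delta s\,d\omega\ge0$. But $g_0$ decreases strictly, so
$\Delta g\,\Delta s<0$ wherever $\Delta g\neq0$. The solutions therefore
coincide.

To prove existence, fix $d\in(0,1)$ and replace $W$ by $f(\lambda\chi)$, with
$\lambda=\min\{1,(1-d)/\chi(0)\}$. For any bounded input (\ref{spec}) we then
have $W\le C\chi/d$ and $0\le s\le C/d\omega$. The even probability measures
with
\[
(\omega+\Gamma+C/d\omega)^{-1}\le g(\omega)\le1/\Gamma\qquad(\omega>0)
\]
form a convex set containing $\rho_0$. It is weakly compact, because the lower
bound makes it tight.

Equations (\ref{sc}) map this set into itself. To see this, recall that a
nonzero function is a Stieltjes function if and only if its reciprocal is a
complete Bernstein function \cite{ssv12}. By (\ref{chispec}),
$1/\lambda\chi$ is a complete Bernstein function of $\nu^2$. It exceeds one,
so $1/\lambda\chi-b$ is one too. For $f$ as in (ii), $W$ is thus a Stieltjes
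function of $\nu^2$, and $\hat W$ and $\hat s$ are positive mixtures of
decaying exponentials. Then $g_0(z+s(z))$ has a positive real part for
$\mathrm{Re}\,z>0$, is real for $z>0$, and behaves as $1/z$ at large $z$. It
has the form (\ref{spec}) and obeys the two bounds.

The map is continuous: weak convergence of $\rho$ implies, by dominated
convergence, that $g$ and $W$ converge in $L^2$ and that $\chi$ and $s$
converge pointwise. The Schauder--Tychonoff theorem provides a fixed point. At
this point the proof of (\ref{w0}) applies with $\lambda\chi(\nu_1)=\frac12$,
and the constant does not depend on $d$. If $\lambda<1$, however, then
$1-\lambda\chi\le d+|\nu|/\Gamma^2$, which contradicts (\ref{w0}) for small
$d$. Hence $\lambda=1$ for small $d$, and (ii) is proved.

We turn to strong coupling, $\Gamma\le1$, and define the Fermi-liquid scale
\begin{equation}
\Theta=\delta\Gamma^2<1 .
\end{equation}
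Equations (\ref{chispec}), (\ref{gP}), (\ref{sbound}) and (\ref{w0}) determine
the solution outside the window $\Theta<\omega<1$:
\begin{equation}\label{outside}
g\asymp1/\Gamma,\quad P\asymp\delta\quad(\omega\le\Theta);\qquad
g\asymp1/\omega,\quad P\asymp1\quad(\omega\ge1).
\end{equation}
To connect the two sides we measure the deviation of $\hat g$ from a pure
power by
\begin{equation}
V(\tau)=\int_\tau^\infty\Big[\hat g(t)-\hat g(\tau)\,(t/\tau)^{\alpha-1}\Big]^2dt\ge0 .
\end{equation}
Let $m\ge1$ be a parameter, which will take only the values $1$, $1/\beta$ and
$2/\beta$, and put $M=m+1/\beta$. Expanding the square gives $-V=\hat gR+S$,
where
\[
R=\tau\Big[2\int_1^\infty\hat g(t\tau)\,t^{\alpha-1}dt-M\hat g(\tau)\Big],\qquad
S=m\tau\hat\chi-\int_\tau^\infty\hat\chi\,dt .
\]
Multiplying by $\hat W\ge0$ and using (\ref{time}), we obtain the sum rule
\begin{equation}\label{sumtime}
\int_0^\infty(\hat sR+\hat WS)\,d\tau=-\int_0^\infty\hat WV\,d\tau\le0 .
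\end{equation}
Its first term is bilinear in $s$ and $g$, and its second in $W$ and $\chi$.
Each can therefore be combined with its own Dyson equation in frequency.

For this purpose we introduce, for real $n\ne0$, the operators
\begin{equation}
J_nv(y)=\int_0^\infty d\xi\,e^{-\xi}\,[v(y-\xi/n)-v(y)]
=|n|\int dt\,t^{n-1}[v(t\omega)-v(\omega)] .
\end{equation}
The last integral runs over $(0,1)$ for $n>0$ and over $(1,\infty)$ for $n<0$.
The operator $1+J_n$ is an average, and $J_n$ multiplies $\omega^{-a}$ by
$a/(n-a)$ if $a/n<1$. We call such a multiplier the symbol of the operator.
Sums over even or odd $n$ run over nonzero integers of both signs and are
taken symmetrically.

Multiplication of $\hat v$ by $|\tau|$ turns $v(\omega)$ into
\begin{equation}\label{abs}
\frac1{\pi\omega}\,{\rm P}\!\!\int_{-\infty}^\infty
\frac{v(\omega)-v(t\omega)}{(1-t)^2}\,dt .
\end{equation}
We fold this integral onto $t>0$ and expand the kernel in powers of $t$ or
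$1/t$. The transforms of $\tau\hat g$ and $\tau\hat\chi$ are then
$\omega^{-1}{\cal H}_Fg$ and $\omega^{-1}{\cal H}_BP$, where the operators and
their symbols are
\begin{subequations}\label{H}
\begin{align}
{\cal H}_F&=\frac2\pi\Big(1-\sum_{n\ \rm even}J_n\Big),&
H_F(a)&=a\cot\frac{\pi a}2,\\
{\cal H}_B&=\frac2\pi\sum_{n\ \rm odd}J_n,&
H_B(a)&=a\tan\frac{\pi a}2 .
\end{align}
\end{subequations}
The transform of $\int_\tau^\infty\hat\chi\,dt$ is a Hilbert transform,
\[
\frac2\omega\int_0^\infty\hat\chi\sin\omega\tau\,d\tau
=-\frac2{\pi\omega}\int_0^\infty\frac{P(t\omega)-P(\omega)}{1-t^2}\,dt
=-\frac2{\pi\omega}\sum_{n\ \rm odd}\frac{J_nP}n .
\]
With $r=1-\alpha$, the bracket in $R$ has the transform $[2(1+J_r)/r-M]g$. We
apply ${\cal H}_F$ to it and use the identity
$J_n(1+J_r)/r=(J_r-J_n)/(n-r)$, which is immediate from the symbols.
Parseval's identity brings (\ref{sumtime}) to the form
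\begin{equation}\label{sumrule}
\int_{-\infty}^\infty dy\,\big(s\,{\cal F}g+W\,{\cal B}P\big)\le0,
\end{equation}
with
\begin{subequations}\label{FB}
\begin{align}
{\cal F}&=-\frac2\pi\Big(M-\frac2r\Big)+2\cot\frac{\pi r}2\;J_r
+\frac2\pi\sum_{n\ \rm even}\Big(M+\frac2{n-r}\Big)J_n,\\
{\cal B}&=\frac2\pi\sum_{n\ \rm odd}\Big(m+\frac1n\Big)J_n .
\end{align}
\end{subequations}
The corresponding symbols are
\begin{equation}\label{symbols}
F(a)=\Big(\frac2{r-a}-M\Big)H_F(a),\qquad B(a)=\Big(m+\frac1a\Big)H_B(a).
\end{equation}
The decisive property is that \emph{every $J$ in (\ref{FB}) has a nonnegative
coefficient}. For $m>1$ these coefficients are bounded away from zero. In
addition $F(0)<0$, because $M\ge1+1/\beta>2/r$.

We need some simple estimates for an operator ${\cal L}=c_0+\sum c_nJ_n$ from
(\ref{H}) or (\ref{FB}). In each case the $c_n$ are bounded and $\sum c_n/n$
converges. Two integrations by parts give $J_nv=-v'/n+n^{-2}(1+J_n)v''$. Hence
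\begin{equation}\label{Lbound}
|v|,|v'|,|v''|\le K\omega^{-a}\ \text{ for all }\omega
\quad\Longrightarrow\quad|{\cal L}v|\le CK\omega^{-a},
\end{equation}
provided $a/n<1$ for all indices $n$ that occur. The same formula and
(\ref{deriv}) bound $\int|{\cal B}P|dy$ by $C\int P'dy$. With (\ref{gP}) and
$r>\frac12$ we find
\begin{equation}\label{FBbound}
|{\cal F}g|,\ |{\cal H}_Fg|\le C\min\{\Gamma^{-1},\omega^{-1/2}\},\qquad
\int\big(|{\cal B}P|+|{\cal H}_BP|\big)\,dy\le C .
\end{equation}
These bounds also justify the passage to (\ref{sumrule}). Parseval's identity
applies when $R$ and $S$ are built from a single exponential
$e^{-\epsilon\tau}$. Since (\ref{deriv}) holds for each $\epsilon$ separately,
(\ref{FBbound}) remains true with the absolute values inside the spectral
integrals. By (\ref{sbound}) and Fubini's theorem we may then integrate over
$\rho$ and $\mu$. Finally, for Lipschitz $v$, shifting the integration
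variable gives
\begin{equation}\label{shift}
\Big|\int_{y_0}^{y_1}[v(y-x)-v(y)]\,dy+x\,[v(y_1)-v(y_0)]\Big|\le x^2\sup|v'| .
\end{equation}
Thus $\int_{y_0}^{y_1}J_nv\,dy$ equals $-[v(y_1)-v(y_0)]/n$ up to an error of
at most $2n^{-2}\sup|v'|$.

We now reduce (\ref{sumrule}) to the window $I=[\ln\Theta,0]$, starting with
the fermionic term. By (\ref{sbound}), (\ref{w0}) and (\ref{FBbound}),
$s|{\cal F}g|$ is at most $C\omega/\Theta$ below the window and
$C\omega^{-3/2}$ above it. Both regions contribute $O(1)$. Inside we insert
$s=1/g-\omega-h$. The term $\omega|{\cal F}g|\le C\sqrt\omega$ again
contributes $O(1)$. By the assumption on the DOS, $h$ is a nondecreasing
function of $g$. Its primitive $\Phi$, with $\Phi(0)=0$, is convex, so
$h\,J_ng\le J_n\Phi(g)$. Both $\Phi(g)$ and its $y$-derivative are bounded by
one, since $hg\le1$. Positivity of the coefficients and (\ref{shift}) give
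$\int_Ih\,{\cal F}g\,dy\le F(0)\int_Ihg\,dy+C$. Altogether,
\begin{equation}\label{fermi}
\int s\,{\cal F}g\,dy\ge\int_I\frac{{\cal F}g}g\,dy+|F(0)|\int_Ihg\,dy-C .
\end{equation}

In the bosonic term, $W$ is bounded above the window and $W-\kappa/P$ is
bounded inside it. By (\ref{FBbound}) the corresponding integrals are $O(1)$.
Below the window the term $n=-1$ of ${\cal B}P$ is nonnegative, because $P$
increases, and we drop it. To the remaining terms we apply (\ref{Lbound}) with
$v=P-\delta$ and $a=-1$. Their sum is at most $C\omega/\Gamma^2$ in modulus,
while $W\le C/\delta$, so they too contribute $O(1)$. Hence
\begin{equation}\label{bose}
\int W\,{\cal B}P\,dy\ge\kappa\int_I\frac{{\cal B}P}P\,dy-C .
\end{equation}

The integrals that remain reduce to boundary terms and a remainder of definite
sign. Write $v=e^{-ay+\phi}$, with $\phi$ Lipschitz and $a/n<1$ for all
indices, and define
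\begin{equation}
D_n\phi(y)=\int_0^\infty d\xi\,e^{-\xi}\,\big(e^{q}-1-q\big)\ge0,\qquad
q=\phi(y-\xi/n)-\phi(y).
\end{equation}
A rescaling of $\xi$ gives the exact relation
\[
\frac{J_nv}v=\frac a{n-a}+\frac n{n-a}\big(J_{n-a}\phi+D_{n-a}\phi\big).
\]
The symbol $L$ of ${\cal L}$ has the derivative $L'(a)=\sum c_nn/(n-a)^2$.
Therefore, by (\ref{shift}),
\begin{equation}\label{window}
\int_{y_0}^0\frac{{\cal L}v}v\,dy=L(a)|y_0|+L'(a)[\phi(y_0)-\phi(0)]
+\sum_n\frac{c_nn}{n-a}\int_{y_0}^0D_{n-a}\phi\,dy+O(1)
\end{equation}
uniformly in $y_0\le0$. We use this with $a=\alpha$ for $g$ and with
$a=-\beta$ for $P$, that is, for
\[
\phi=\ln(\omega^\alpha g),\qquad\psi=\ln(\omega^{-\beta}P).
\]
Both functions have slope at most $2$ in modulus, by (\ref{deriv}). According
to (\ref{outside}), they are $O(1)$ at $y=0$, and at the lower end of the
window
\begin{equation}
\phi=\zeta+O(1),\qquad\psi=2\zeta+O(1),\qquad\zeta:=\ln(\Theta^\alpha/\Gamma).
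\end{equation}

The value of $\alpha$ enters at this point. The ratio $H_F(a)/H_B(1-2a)$
equals $a(1+\sec\pi a)/(1-2a)$. Equation (\ref{alpha}) and the positive
derivative of this ratio imply
\begin{equation}\label{gamma}
H_F(\alpha)=\kappa H_B(\beta),\qquad
\gamma:=H_F'(\alpha)+2\kappa H_B'(\beta)>0 .
\end{equation}
Since $r-\alpha=\beta$, the symbols (\ref{symbols}) then satisfy
\[
F(\alpha)+\kappa B(-\beta)=0,\qquad
F'(\alpha)+2\kappa B'(-\beta)=(1/\beta-m)\,\gamma .
\]
The terms proportional to the length of the window cancel. Combining
(\ref{sumrule}), (\ref{fermi}), (\ref{bose}) and (\ref{window}), we arrive at
\begin{equation}\label{key}
(1/\beta-m)\,\gamma\,\zeta+(\text{nonnegative terms})\le C .
\end{equation}
The choice $m=1$ bounds $\zeta$ from above, and $m=2/\beta$ bounds it from
below. Hence
\begin{equation}\label{theta}
\Theta\asymp\Gamma^{1/\alpha},
\end{equation}
which is the law for $\delta$ in (\ref{main}). The choice $m=1/\beta$ bounds
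the nonnegative terms themselves:
\begin{equation}\label{diss}
\int_Idy\,\Big[hg+\sum_{n\ \rm even}D_{n-\alpha}\phi
+\sum_{n\ \rm odd}D_{n+\beta}\psi\Big]\le C .
\end{equation}

The law for $Z$ follows. Equation (\ref{Zsup}) gives
$Z^{-1}\le C\Gamma/\Theta$. For the converse we note that
$1-gs=\omega g+hg\ge0$, so that (\ref{gP}) and (\ref{diss}) imply
\begin{equation}\label{gs}
\int_I(1-gs)\,dy\le C_1
\end{equation}
with a constant $C_1$. If $I$ is longer than $2C_1$, then $gs\ge\frac12$ at
some $\omega\le e^{2C_1}\Theta$. At this frequency $s\ge\Gamma/2$, and
(\ref{Zsup}) yields $Z^{-1}\ge c\Gamma/\Theta$. Otherwise
$\Gamma/\Theta\le e^{2C_1}$, and the same bound follows from $Z\le1$. Thus
$Z\asymp\Theta/\Gamma$, and (\ref{main}) is proved.

It remains to establish (\ref{profile}). In view of (\ref{outside}) and
(\ref{theta}), we must show that $\phi$ and $\psi$ are bounded throughout $I$.
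We have $e^q-1-q\ge cq^2$ for $|q|\le2$. The term $n=2$ of (\ref{diss})
therefore bounds $\int_Idy\int_0^1dx\,[\phi(y-x)-\phi(y)]^2$, and the term
$n=1$ does the same for $\psi$. We integrate (\ref{shift}) over $0<x<1$ and
apply the Schwarz inequality. This shows that $\phi$ and $\psi$ change by at
most $C(1+\sqrt\ell)$ over any distance $\ell$ in $I$. Together with
(\ref{outside}) it gives, for $t\ge1$ and
$\alpha_1=\frac14+\frac\alpha2\in(\alpha,\frac12)$,
\begin{equation}\label{weak}
g(t\omega)\le Cg(\omega),\qquad P(t\omega)\le Ct^{1-\alpha}P(\omega),\qquad
g(\omega/t)\le Ct^{\alpha_1}g(\omega).
\end{equation}
The first two bounds hold for all $\omega>0$, the third for $\omega\le2$.

These bounds tie $\psi$ to $\phi$. Let $\Theta\le\nu\le1$. Then
$\delta\le C\Theta g(\Theta)^2\le C\nu g(\nu)^2$, and
$\hat g(\tau)\le g(1/\tau)/2\tau$ gives
\[
P(\nu)-\delta\le C\int_0^\infty\min\{1,\nu^2/\omega^2\}\,g^2d\omega\le C\nu g(\nu)^2 .
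\]
Conversely, since $g$ is odd and $g/\omega$ is nonincreasing,
\[
P(\nu)-\delta=\int\frac{d\omega}{4\pi}[g(\omega)-g(\omega-\nu)]^2
\ge\int_0^\nu\frac{d\omega}{4\pi}[g(\omega)+g(\nu-\omega)]^2
\ge\frac{\nu g(\nu)^2}{4\pi}.
\]
Hence $\psi=2\phi+O(1)$ on $I$.

A second relation comes from the identity $\hat s\hat g=\hat W\hat\chi$. Fix
$\Lambda\in[\Theta,1]$ and integrate this identity with the bounded weight
$\frac2\pi\int_\Lambda^\infty(1-\cos\Omega\tau)\,d\Omega/\Omega^2$. In
frequency the weight acts as (\ref{abs}) restricted to $|t-1|>\Lambda/\omega$.
Marking this restriction by a superscript, we have
\begin{equation}\label{cut}
\int dy\,\big(s\,{\cal H}_F^\Lambda g-W\,{\cal H}_B^\Lambda P\big)=0 .
\end{equation}
Recall that $sg\le1$ and $WP\le C$. For $\omega\le2\Lambda$, (\ref{weak})
gives $|{\cal H}^\Lambda_Fg|\le C(\omega/\Lambda)g$ and
$|{\cal H}^\Lambda_BP|\le C(\omega/\Lambda)^\alpha P$, so this region
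contributes $O(1)$. For $\omega\ge2\Lambda$, (\ref{deriv}) shows that removing
the restriction changes the integrand by at most $C\Lambda/\omega$, which
again costs $O(1)$. The region $\omega>1$ then contributes $O(1)$ by
(\ref{FBbound}).

For $\omega\le2$ we have $|{\cal H}_Fg|\le Cg$ and $|{\cal H}_BP|\le CP$, by
(\ref{deriv}) and (\ref{weak}). With bounded errors we may thus move the lower
limit to $\Lambda$, replace $s$ by $1/g$ using (\ref{gs}), and replace $W$ by
$\kappa/P$ using (\ref{FBbound}). Equation (\ref{cut}) becomes
\[
\int_{\ln\Lambda}^0\Big(\frac{{\cal H}_Fg}g-\kappa\frac{{\cal H}_BP}P\Big)dy=O(1).
\]
We evaluate the integral with (\ref{window}). The remainders are bounded by
(\ref{diss}), and the terms proportional to $\ln\Lambda$ cancel by
(\ref{gamma}). What is left is
$H_F'(\alpha)\phi+\kappa H_B'(\beta)\psi=O(1)$ at $y=\ln\Lambda$. With
$\psi=2\phi+O(1)$ this reads $\gamma\phi=O(1)$. Both functions are bounded,
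and the proof of (iii) is complete.

With $U$ restored, the Fermi-liquid scale is
$\Theta=\delta\Gamma^2/U\asymp Z\Gamma\asymp Uu^{-1/\alpha}$. From
(\ref{profile}) and (\ref{sbound}), for a sufficiently large constant $K$,
\begin{equation}\label{nfl}
|\Sigma(i\omega)|\asymp U^{1-\alpha}\omega^\alpha,\qquad
W(\omega)\asymp U\,(U/\omega)^{\beta},\qquad K\Theta\le\omega\le U/K .
\end{equation}
This identifies the non-Fermi-liquid region anticipated in ref.~\cite{ja95}.
The bubble has a fractional singularity there, which no expansion in integer
powers of frequency can reproduce. Equation (\ref{profile}) also shows why the
pole approximation fails. That approximation assumes that the peak of $W$ at
the origin dominates $\int Wd\nu$. Since $\beta<1$, the integral comes instead
from $|\nu|$ of order $U$, and the interval $|\nu|<\Theta$ carries only a
fraction of order $u^{-2}$.

The exponents agree with the available numerical results. The values $5.28$
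and $3.34$ in Table~\ref{tab} differ by about 4\% or less from the values
$5.1$ and $3.2$ fitted at finite $u$ in ref.~\cite{sp10}. For the bubble chain
the scaling dimension $(1-\alpha)/2\approx0.4204$ is the one found in
ref.~\cite{es19}. For Hamann's equations and for FLEX the effective mass of
any solution grows as $u^{1/\alpha-1}$ with $1/\alpha-1\approx2.68$, which
explains why no Gaussian law was seen in ref.~\cite{rmj16}.

To conclude, we have obtained the strong-coupling behavior of the
self-consistent bubble-chain and ladder approximations from the full integral
equations. Their paramagnetic solution has no critical interaction and no Mott
transition. Its Fermi-liquid scale vanishes as a power of $U$ that depends
only on the weight $\kappa$ of the two-particle pole, and is the same for the
impurity and for the Bethe and hypercubic lattices. These approximations
therefore do not reproduce the Kondo asymptotics. Our bounds are on the
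imaginary axis and fix the exponents but not the prefactors. For FLEX and the
corrected Suhl approximation they apply to any solution with a nonnegative
spectral function, whose existence we have not proved. For the bubble chain
and the other cases in Table~\ref{tab} they are unconditional.

\end{document}
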